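\documentclass[oneside,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Moments of weighted sums of finite Riesz products]{A short proof of the moment bounds for weighted sums of finite Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(n_j)$ be a lacunary sequence of positive integers and let $p\geq 1$. Bonami, Lata{\l}a, Nayar and Tkocz proved that the finite Riesz products $\prod_{j=1}^k(1+\cos(n_jt))$, normalized in $L^p$, behave like the unit vectors of $\ell^p$, even with vector coefficients, provided that the ratios $n_{j+1}/n_j$ exceed a large constant depending on $p$. We give a short proof of this theorem, which uses Fej\'er means in place of an induction. It works for every $p\geq1$ as soon as $n_{j+1}/n_j\geq 3$, and so answers a question of these authors.
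\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary: 42A55; Secondary: 42A05, 42B25.

\noindent {\em Key words.} Riesz products, moment estimates, Fej\'er means, Hellinger integrals.}

\section{Introduction}

We work on the torus $\T=\R/2\pi\Z$ with its Haar probability measure $m$. An increasing sequence $(n_j)_{j\geq1}$ of positive integers determines the finite Riesz products
\[
R_0\equiv1,\qquad R_k(t):=\prod_{j=1}^k\bigl(1+\cos(n_jt)\bigr),\quad k=1,2,\ldots.
\]
Given vectors $v_0,\ldots,v_N$ in a normed space $(E,\|\cdot\|)$, we put
\[
S:=\sum_{k=0}^Nv_kR_k
\]
and write $\|S\|$ for the scalar function $t\mapsto\|S(t)\|$. The problem is to find the order of its moments.

The problem originates in a question of Wojciechowski about reversing the triangle inequality in $L^1$ for such sums. Its analogue for products of independent random variables was solved by Lata{\l}a \cite{La} for $p=1$ and by Damek, Lata{\l}a, Nayar and Tkocz \cite{DLNT} for all $p>0$. For $p\geq 1$, a theorem of Meyer \cite{Mey} carries these results over to Riesz products when $\sum_j n_j/n_{j+1}<\infty$. Bonami, Lata{\l}a, Nayar and Tkocz \cite[Theorem 1]{BLNT} then obtained the inequalities \eqref{eq:main} below assuming only that $n_{j+1}/n_j\geq d_p$, with $d_p$ sufficiently large. They asked whether $d_p$ can be taken independent of $p$.

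The purpose of this note is to give a short proof of their theorem. The proof shows that $d_p=3$ is enough.

\begin{thm}\label{thm:main}
Let $1\leq p<\infty$ and suppose that $n_{j+1}/n_j\geq3$ for all $j\geq 1$. Then for every $N$ and all vectors $v_0,\ldots,v_N$ in a normed space,
\begin{equation}\label{eq:main}
c_p\sum_{k=0}^N\|v_k\|^p\int_\T R_k^p\dd m
\ \leq\ \int_\T\Big\|\sum_{k=0}^Nv_kR_k\Big\|^p\dd m
\ \leq\ C_p\sum_{k=0}^N\|v_k\|^p\int_\T R_k^p\dd m,
\end{equation}
where the positive constants $c_p$ and $C_p$ depend on $p$ alone.
\end{thm}

In \cite{BLNT}, the lower bound for $p>1$ comes from an induction over a family of weighted measures, whose densities are approximated by powers of trigonometric polynomials. The upper bound comes from a second induction, on $\lceil p\rceil$. We replace both by two observations.
\begin{enumerate}
\item After normalization, the functions $R_j^p$ and $R_k^p$ have an overlap which is exponentially small in $|j-k|$. Consequently the sum and the maximum of the functions $\|v_k\|R_k$ both have $p$-th moments of order $\sum_k\|v_k\|^p\int_\T R_k^p\dd m$.
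\item Each function $\|v_k\|R_k$ is pointwise at most $24$ times a Fej\'er mean of $\|S\|$.
\end{enumerate}
The first gives the upper bound. Together they give the lower bound for $p>1$, by the Hardy--Littlewood maximal theorem. This is the only non-elementary result that we quote.

For $p=1$, the proof in \cite{BLNT} is a reduction to the main theorem of \cite{La}, which has its own inductive proof. We keep the reduction, but finish with a direct argument. It also improves the constant, which in \cite{BLNT} is $3.1\cdot10^{-8}$.

\begin{thm}\label{thm:L1}
If $n_{j+1}/n_j\geq3$ for all $j\geq1$, then for all vectors $v_0,\ldots,v_N$ in a normed space,
\[
\int_\T\Big\|\sum_{k=0}^Nv_kR_k\Big\|\dd m\geq10^{-3}\sum_{k=0}^N\|v_k\|.
\]
\end{thm}

Several ingredients are borrowed. The passage to independent factors by integration against a random Riesz product is taken from \cite[Section 3]{BLNT}, where the technique is traced to earlier work of Bonami. We use random signs instead of random phases. The same section contains the elementary inequality \eqref{eq:sqrt}. Measuring the overlap of two densities by the integral of their geometric mean, the Hellinger integral, is familiar from Kakutani's theorem on product measures \cite{Kak}. The corresponding hypothesis $\E X^{p/2}\leq\lambda(\E X^p)^{1/2}$ on independent factors appears in \cite{La,DLNT} for $p\leq1$. Isolating one coefficient by varying two consecutive factors is done, for independent factors, in \cite[Section 2]{DLNT}.

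Our constant $c_p$ still tends to $0$ as $p\to1^+$, although only linearly (see Remark \ref{rem:const}). We do not address the range $0<p<1$.

The note is arranged as follows. Section \ref{sec:L1} contains the proof of Theorem \ref{thm:L1}. In Section \ref{sec:aux} we establish two properties of Fej\'er means and deduce the overlap estimate. The lower bound for $p>1$ is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}. From now on we assume that $n_{j+1}/n_j\geq3$ for all $j$.

\section{Lower bound for $p=1$}\label{sec:L1}

We begin with a standard consequence of lacunarity, which will serve for all $p$.

\begin{lem}\label{lem:gap}
Let $0\leq k\leq l$ and $Y(t)=\prod_{i=k+1}^lh_i(n_it)$, where the $h_i$ are trigonometric polynomials of degree at most $2$. Then $\int_\T Y\dd m=\prod_i\int_\T h_i\dd m$, and every nonzero frequency of $Y$ has modulus at least $n_{k+1}$.
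\end{lem}

\begin{proof}
Expand the product. Apart from the product of the constant terms, each term has a frequency $\sum_{i=k+1}^ra_in_i$, with integers $|a_i|\leq2$ and $a_r\neq0$. Since $2n_i\leq n_{i+1}-n_i$, its modulus is at least $n_r-\sum_{i=k+1}^{r-1}(n_{i+1}-n_i)=n_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L1}]
Let $\e_1,\ldots,\e_{N+1}$ be independent symmetric random signs and put
\[
\bar R_k=\prod_{i=1}^k\Big(1+\frac{\e_i}2\Big),\qquad
\bar S=\sum_{k=0}^Nv_k\bar R_k,\qquad
P(t)=\prod_{i=1}^N\bigl(1+\e_i\cos(n_it)\bigr),
\]
with $\bar R_{-1}=\bar R_0=1$. Lemma \ref{lem:gap} gives $\int_\T R_kP\dd m=\bar R_k$ for $0\leq k\leq N$, so $\bar S=\int_\T SP\dd m$. As $P\geq0$ and $\E P(t)=1$,
\begin{equation}\label{eq:transfer}
\E\|\bar S\|\leq\int_\T\|S\|\dd m.
\end{equation}

We first isolate one coefficient. Let $\bar\psi_k=2\e_k(1-2\e_{k+1})$ for $k\geq1$ and $\bar\psi_0=1-2\e_1$. Denote by $\E_k$ the average over the signs occurring in $\bar\psi_k$, the other signs being fixed. Then $\E_k(\bar\psi_k\bar R_j)$ vanishes for $j<k$, because $\E\e_k=0$. It vanishes for $j>k$, because $\E(1-2\e_{k+1})(1+\e_{k+1}/2)=0$. For $j=k$ it equals $\bar R_{k-1}$. Thus $\E_k(\bar\psi_k\bar S)=v_k\bar R_{k-1}$. Since $|\bar\psi_k|\leq6$ and $\bar R_k\leq\frac32\bar R_{k-1}$,
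\begin{equation}\label{eq:one}
\|v_k\|\bar R_k\leq9\,\E_k\|\bar S\|.
\end{equation}

To add these inequalities, we use the partition of unity
\[
w_k=\frac{\bar R_k^{1/2}}{\sum_{j=0}^N\bar R_j^{1/2}},\qquad k=0,\ldots,N.
\]
Each term of $1/w_k=\sum_j(\bar R_j/\bar R_k)^{1/2}$ involves at most one of the signs averaged by $\E_k$. Changing these signs therefore changes $w_k$ by a factor of at most $\sqrt3$, and so $w_k\E_k\|\bar S\|\leq\sqrt3\,\E_k(w_k\|\bar S\|)$. Multiplying \eqref{eq:one} by $w_k$, taking expectations and summing, we get
\begin{equation}\label{eq:sum}
\sum_{k=0}^N\|v_k\|\,\E(\bar R_kw_k)\leq9\sqrt3\,\E\|\bar S\|.
\end{equation}

Finally, let $\rho=\E(1+\e_1/2)^{1/2}=(1+\sqrt3)/\sqrt8<0.966$. By independence,
\[
\E(\bar R_k/w_k)=\sum_{j=0}^N\E(\bar R_j\bar R_k)^{1/2}=\sum_{j=0}^N\rho^{|j-k|}\leq\frac{1+\rho}{1-\rho}<58.
\]
The Cauchy--Schwarz inequality gives $1=(\E\bar R_k)^2\leq\E(\bar R_kw_k)\,\E(\bar R_k/w_k)$, whence $\E(\bar R_kw_k)\geq1/58$. As $58\cdot9\sqrt3<10^3$, the theorem follows from \eqref{eq:transfer} and \eqref{eq:sum}.
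\end{proof}

\section{Auxiliary results}\label{sec:aux}

The Fej\'er kernel
\[
F_d(t)=\sum_{|n|\leq d}\Big(1-\frac{|n|}{d+1}\Big)e^{int}
\]
is even and nonnegative, has integral $1$, and satisfies $F_d(0)=d+1$. Let $D_k=n_1+\ldots+n_k$ be the degree of $R_k$, with $D_0=0$. We set
\[
\sigma_kf:=f*F_{D_k}.
\]
The next lemma says that $\sigma_k$ can play the role of the conditional expectation given the first $k$ factors. Part (b) is an instance of Fej\'er's classical bound for the values of a nonnegative trigonometric polynomial.

\begin{lem}\label{lem:fejer}
Let $k\geq0$.
\begin{enumerate}
\item[(a)] If $f$ is a trigonometric polynomial of degree at most $D_k$ and $Y$ is as in Lemma \ref{lem:gap}, then $\sigma_k(fY)=(\sigma_kf)\int_\T Y\dd m$.
\item[(b)] $R_k\leq2\sigma_kR_k$ everywhere on $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $D_k<n_{k+1}(\frac13+\frac19+\ldots)=n_{k+1}/2$. By Lemma \ref{lem:gap}, all frequencies of $f\cdot(Y-\int_\T Y\dd m)$ have modulus at least $n_{k+1}-D_k>D_k$. Hence $\sigma_k$ annihilates this function.

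(b) Fix $t$ and write $d=D_k$. The polynomial $s\mapsto R_k(t-s)F_d(s)$ has degree at most $2d$, so its integral equals its average over the $2d+1$ points $2\pi r/(2d+1)$, $0\leq r\leq2d$. It is nonnegative, and keeping only the point $s=0$ gives $\sigma_kR_k(t)\geq\frac{d+1}{2d+1}R_k(t)$.
\end{proof}

We come to the overlap estimate. Throughout, $\lambda:=23/24$.

\begin{lem}\label{lem:overlap}
For $p\geq1$ and $j,k\geq0$,
\[
\int_\T(R_jR_k)^{p/2}\dd m\leq3^p\lambda^{|j-k|}\Big(\int_\T R_j^p\dd m\int_\T R_k^p\dd m\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $j<k$. Let $Y(t)=\prod_{i=j+1}^k(1+\cos(n_it))$, so that $R_k=R_jY$, and let $\nu$ be the probability measure proportional to $R_j^p\dd m$. The claim is that $H(p)\leq3^p\lambda^{k-j}$, where
\[
H(s):=\frac{\int_\T Y^{s/2}\dd\nu}{\big(\int_\T Y^s\dd\nu\big)^{1/2}},\qquad s>0.
\]
The function $\varphi(s)=\log\int_\T Y^s\dd\nu$ is smooth, and convex by H\"older's inequality. Thus $(\log H)'(s)=\frac12(\varphi'(s/2)-\varphi'(s))\leq0$, and $H(p)\leq H(1)$. Since $2^{3/2}<3$, it suffices to prove that
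\begin{equation}\label{eq:two}
\int_\T Y\dd\nu\geq2^{-p}\qquad\text{and}\qquad\int_\T Y^{1/2}\dd\nu\leq2^p\lambda^{k-j}.
\end{equation}

Lemma \ref{lem:fejer} gives $R_j\leq2\sigma_jR_j=2\sigma_j(R_jY)$ and $\sigma_jY=1$. The last identity means that $Y(u)F_{D_j}(t-u)\dd m(u)$ is a probability measure for each $t$. Jensen's inequality for this measure yields $R_j^p\leq2^p\sigma_j(R_j^pY)$. Integrating, we obtain the first part of \eqref{eq:two}.

For the second part we use
\begin{equation}\label{eq:sqrt}
\sqrt{1+x}=1+\frac x2-\frac{x^2}{2(1+\sqrt{1+x})^2}\leq1+\frac x2-\frac{x^2}{12},\qquad|x|\leq1.
\end{equation}
It shows that $Y^{1/2}\leq Z$, where $Z(t)=\prod_{i=j+1}^k\big(1+\frac12\cos(n_it)-\frac1{12}\cos^2(n_it)\big)$. Each factor of $Z$ has mean $\lambda$, so $\sigma_jZ=\lambda^{k-j}$ by Lemmas \ref{lem:gap} and \ref{lem:fejer}(a). Moreover, $R_j^p\leq2^p\sigma_j(R_j^p)$ by Lemma \ref{lem:fejer}(b) and Jensen's inequality. As $\sigma_j$ is self-adjoint,
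\[
\int_\T R_j^pY^{1/2}\dd m\leq2^p\int_\T\sigma_j(R_j^p)\,Z\dd m=2^p\int_\T R_j^p\,\sigma_jZ\dd m=2^p\lambda^{k-j}\int_\T R_j^p\dd m.\qedhere
\]
\end{proof}

Both remaining proofs use this lemma in a summed form. For the rest of the note we put
\[
f_k:=\|v_k\|R_k,\qquad
A:=\sum_{k=0}^N\int_\T f_k^p\dd m,\qquad
G:=\sum_{j,k=0}^N\lambda^{-|j-k|/2}(f_jf_k)^{p/2}.
\]
In this notation \eqref{eq:main} reads $c_pA\leq\int_\T\|S\|^p\dd m\leq C_pA$. We also note that Bernoulli's inequality $\lambda^s\leq1-s/24$ gives
\begin{equation}\label{eq:geom}
\sum_{l\in\Z}\lambda^{s|l|}\leq\frac{2}{1-\lambda^s}\leq\frac{48}s,\qquad0<s\leq1.
\end{equation}

\begin{cor}\label{cor:G}
For $p\geq1$ we have $\int_\T G\dd m\leq96\cdot3^pA$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:overlap}, homogeneity and the inequality $\sqrt{ab}\leq(a+b)/2$,
\[
\int_\T G\dd m\leq3^p\sum_{j,k=0}^N\lambda^{|j-k|/2}\int_\T\frac{f_j^p+f_k^p}2\dd m\leq3^pA\sum_{l\in\Z}\lambda^{|l|/2}.
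\]
Now apply \eqref{eq:geom} with $s=1/2$.
\end{proof}

\section{Lower bound for $p>1$}\label{sec:lower}

We use the Hardy--Littlewood maximal theorem in its classical form for Fej\'er means (see \cite{HL} and \cite[Chapter IV, \S7]{Z}): there is an absolute constant $K$ such that, for $1<p<\infty$ and every nonnegative $g\in L^p(\T)$,
\begin{equation}\label{eq:HL}
\Big\|\sup_{d\geq0}\,(g*F_d)\Big\|_{L^p(\T)}\leq K_p\|g\|_{L^p(\T)},\qquad K_p:=\frac{Kp}{p-1}.
\end{equation}
It will be combined with the following counterpart of \eqref{eq:one} on the torus.

\begin{lem}\label{lem:pointwise}
For $0\leq k\leq N$ we have $f_k\leq24\sup_{d\geq0}\,(\|S\|*F_d)$ everywhere on $\T$.
\end{lem}

\begin{proof}
Let $k\geq1$ and $\psi_k(t)=2\cos(n_kt)\bigl(1-2\cos(n_{k+1}t)\bigr)$. We compute $\sigma_{k-1}(\psi_kR_j)$ from Lemmas \ref{lem:gap} and \ref{lem:fejer}(a), taking $f=R_{\min\{j,k-1\}}$. It vanishes for $j<k$, because $2\cos t$ has mean $0$. It vanishes for $j>k$, because $(1-2\cos t)(1+\cos t)$ has mean $0$. For $j=k$ it equals $\sigma_{k-1}R_{k-1}$, because $2(1+\cos t)\cos t$ and $1-2\cos t$ have mean $1$. Therefore
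\[
\sigma_{k-1}(\psi_kS)=v_k\,\sigma_{k-1}R_{k-1}.
\]
By Lemma \ref{lem:fejer}(b), $R_k\leq2R_{k-1}\leq4\sigma_{k-1}R_{k-1}$. Since $|\psi_k|\leq6$, we conclude that
\[
f_k\leq4\|\sigma_{k-1}(\psi_kS)\|\leq24\,\sigma_{k-1}\|S\|.
\]
For $k=0$, Lemma \ref{lem:gap} gives $v_0=\int_\T(1-2\cos(n_1t))S(t)\dd m$, so $f_0\leq3\,\sigma_0\|S\|$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Since $\int_\T R_k\dd m=1$, the case $p=1$ is Theorem \ref{thm:L1}. Let $p>1$ and $M=\max_kf_k$. Pointwise,
\[
\sum_{k=0}^Nf_k^p\leq M^{p/2}\sum_{k=0}^Nf_k^{p/2}\leq M^{p/2}G^{1/2},
\]
so $A^2\leq\int_\T M^p\dd m\int_\T G\dd m$ by the Cauchy--Schwarz inequality. Corollary \ref{cor:G}, followed by Lemma \ref{lem:pointwise} and \eqref{eq:HL}, gives
\[
A\leq96\cdot3^p\int_\T M^p\dd m\leq96\,(72K_p)^p\int_\T\|S\|^p\dd m.\qedhere
\]
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

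\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $p\geq1$. At a given point of $\T$, choose $j$ for which $f_j$ is largest. Each term of the sum defining $G$ is at most $G$, so at this point
\[
f_k\leq(f_jf_k)^{1/2}\leq\lambda^{|j-k|/(2p)}G^{1/p},\qquad k=0,\ldots,N.
\]
Summing over $k$ and using \eqref{eq:geom}, we find that $\|S\|\leq\sum_kf_k\leq96p\,G^{1/p}$ everywhere. By Corollary \ref{cor:G},
\[
\int_\T\|S\|^p\dd m\leq(96p)^p\int_\T G\dd m\leq96\,(288p)^pA.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:const}
The constants obtained above are
\[
c_1=10^{-3},\qquad c_p=\frac1{96}\Big(\frac{p-1}{72Kp}\Big)^p\quad(p>1),\qquad C_p=96\,(288p)^p,
\]
with $K$ as in \eqref{eq:HL}. In particular, $c_p$ is of order $p-1$ as $p\to1^+$. For comparison, the closing remark of \cite{BLNT} gives $c_p=\big((p-1)/10^{13}\big)^{1/(p-1)}$ for $1<p\leq2$, when the ratios $n_{j+1}/n_j$ are at least $\big(10^{12}/(p-1)\big)^{3/(p-1)}$. The value $C_p=(16p)^{p+1}$ stated there is smaller than ours, but requires ratios at least $80p^2$.
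\end{remark}

\end{document}
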